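\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor,cite}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\Hb}{\overline H}\newcommand{\Ab}{\overline A}\newcommand{\ub}{\overline u}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}\newcommand{\cL}{\mathcal L}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}
\newcommand{\Eh}{E_{\mathrm{hom}}}\newcommand{\Ev}{E_{\mathrm{vis}}}
\newcommand{\av}[1]{\langle#1\rangle}
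\newcommand{\HYP}{\textup{(H)}}\newcommand{\GYP}{\textup{(G)}}\newcommand{\DYP}{\textup{(D)}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[A second-order effective equation]{A second-order effective equation and optimal rates in the periodic homogenization of viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider viscous Hamilton--Jacobi equations whose period and viscosity have the same size $\eps$. For all Lipschitz initial data, and across shocks, we approximate the solution by that of a second-order effective equation with a gradient-dependent diffusion matrix. For smooth Hamiltonians with the usual gradient bounds, the error is $O(\eps^{3/4})$ without any convexity. It is $O(\eps)$, uniformly in time, when the Hessian of the effective Hamiltonian is definite. We deduce that the optimal rate of convergence to the first-order limit always equals the vanishing viscosity rate of the effective equation. This rate is $\eps|\log\eps|$ if and only if the effective Hessian is definite, and in that case we find the sharp constant. Otherwise it is no better than $\eps^{3/4}$. The proof uses an exponential average of the effective solution. This average is a supersolution whose excess controls its own higher derivatives at the points where comparison takes place.
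\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Setting and main idea}
Let $n\ge1$ and $\T^n=\R^n/\Z^n$, and let $B_r$ be the open ball of radius $r$ about the origin. We write $A:X=\tr(AX)$ for symmetric matrices and sum over repeated indices. For $0<\eps\le1$ we study
\begin{equation}\label{eq:osc}
 u^\eps_t+H(x/\eps,Du^\eps)=\eps A(x/\eps):D^2u^\eps
 \quad\text{in }\R^n\times(0,\infty),\qquad u^\eps(\cdot,0)=g.
\end{equation}
The associated cell problem is
\begin{equation}\label{eq:cell}
 -A(y):D_y^2\chi+H(y,p+D_y\chi)=\Hb(p)\quad\text{on }\T^n,
 \qquad\int_{\T^n}\chi(y,p)\dd y=0.
\end{equation}
Our standing hypothesis \HYP\ has three parts.
\begin{itemize}
\item[(H1)] $H\in C^\infty(\T^n\times\R^n)$, and $A$ is a smooth field of symmetric positive definite matrices on $\T^n$.
\item[(H2)] For every $p\in\R^n$, problem \eqref{eq:cell} has a classical solution $(\chi(\cdot,p),\Hb(p))$.
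\item[(H3)] If $\eps=1$ and $g$ is smooth with bounded derivatives of all positive orders, then \eqref{eq:osc} has a classical solution whose gradient is bounded on $\R^n\times[0,\infty)$ in terms of $A$, $H$ and a bound for $|Dg|+|D^2g|$.
\end{itemize}
No convexity is assumed. Conditions (H2) and (H3) are the usual consequences of a gradient estimate; see Section~\ref{subsec:scope}. For a fixed $K>0$, the datum satisfies
\begin{equation}\tag{G}
 |g(x)-g(x')|\le K|x-x'|\qquad(x,x'\in\R^n).
\end{equation}
Solutions are viscosity solutions that differ from $g$ by a bounded function on each finite time strip. Constants $c,C>0$ depend only on $n,A,H,K$ unless stated otherwise.

Linearization of \eqref{eq:cell} gives the operator
\[
 \cL_p=-A(y):D_y^2+b(y,p)\cdot D_y,\qquad b(y,p)=H_p(y,p+D_y\chi(y,p)).
\]
Let $\pi(\cdot,p)$ be its invariant probability density on $\T^n$, and put $\chi_i=\partial_{p_i}\chi$. The \emph{effective diffusion} is the positive definite matrix
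\begin{equation}\label{eq:Abar}
 \Ab_{ij}(p)=\int_{\T^n}A(y)(e_i+D_y\chi_i)\cdot(e_j+D_y\chi_j)\,\pi(y,p)\dd y.
\end{equation}
We compare $u^\eps$ with the solutions of two effective problems:
\begin{subequations}
\begin{align}
 \ub_t+\Hb(D\ub)&=0,&\ub(\cdot,0)&=g,\label{eq:first}\\
 v^\eps_t+\Hb(Dv^\eps)&=\eps\Ab(Dv^\eps):D^2v^\eps,&v^\eps(\cdot,0)&=g.\label{eq:second}
\end{align}
\end{subequations}
The error $u^\eps-\ub$ can be of order $\sqrt\eps$ \cite{QSTY}. Our first theorem shows that \eqref{eq:second} is more accurate than this for every Hamiltonian.

\begin{theorem}\label{thm:general}
Under \HYP\ and \GYP,
\[
 |u^\eps(x,t)-v^\eps(x,t)|\le C\bigl(\eps+\eps^{3/4}t^{1/4}\bigr)
 \qquad(x\in\R^n,\ t\ge0,\ 0<\eps\le1).
\]
\end{theorem}

The second theorem uses a condition on the effective Hamiltonian alone:
\begin{equation}\tag{D}
 D^2\Hb>0\ \text{ on }\overline B_K,\qquad\text{or}\qquad D^2\Hb<0\ \text{ on }\overline B_K.
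\end{equation}

\begin{theorem}\label{thm:definite}
Under \HYP, \GYP\ and \DYP,
\[
 \|u^\eps-v^\eps\|_{L^\infty(\R^n\times[0,\infty))}\le C\eps\qquad(0<\eps\le1).
\]
\end{theorem}

The order $\eps$ is optimal. By scaling, it is attained for $g(x)=p\cdot x$ whenever $H(\cdot,p)$ is not constant.

These estimates identify the optimal homogenization rate. Set
\[
 \Eh(\eps)=\sup_g\|u^\eps-\ub\|_{L^\infty(\R^n\times[0,1])},\qquad
 \Ev(\eps)=\sup_g\|v^\eps-\ub\|_{L^\infty(\R^n\times[0,1])},
\]
where $g$ ranges over all data satisfying \GYP. Define $E_\Delta(\eps)$ in the same way as $\Ev(\eps)$, with $\Ab$ replaced by the identity matrix.

\begin{theorem}\label{thm:rate}
Assume \HYP. The following statements hold for all sufficiently small $\eps$.
\begin{itemize}
\item[(a)] $c\,\Ev(\eps)\le\Eh(\eps)\le C\,\Ev(\eps)$.
\item[(b)] Suppose that \DYP\ holds, and put
\[
 \kappa=\max_{|p|\le K}\bigl|\Ab(p):D^2\Hb(p)^{-1}\bigr|.
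\]
Then $|u^\eps-\ub|\le\eps[\kappa\log(1+t/\eps)+C]$ on $\R^n\times[0,\infty)$ for all data satisfying \GYP, and $\Eh(\eps)/(\eps|\log\eps|)\to\kappa$ as $\eps\to0$.
\item[(c)] If \DYP\ fails, then $\Eh(\eps)\ge c\eps^{3/4}$.
\item[(d)] Suppose that $\Hb$ is convex. Then $\Eh(\eps)/\Ev(\eps)\to1$ and $cE_\Delta(\eps)\le\Eh(\eps)\le CE_\Delta(\eps)$. If in addition \DYP\ fails, then $\Eh(\eps)\ge c\eps^{2/3}$.
\end{itemize}
\end{theorem}

Thus the oscillations influence the rate only through the pair $(\Hb,\Ab)$. For convex Hamiltonians they influence it only through $\Hb$.

To explain the proof, rescale so that $\eps=1$ and the final time $T$ is large. Adding two correctors to $v$ leaves an equation error of size $|D^2v|^2+|D^3v|$, up to similar terms. This is of order one at a shock, and its supremum need not decay in time. We therefore replace $v$ by
\[
 w(z,t)=-\frac1\alpha\log\int\exp\Bigl(-\alpha\Bigl[\tilde v(\zeta,t)+\frac{|z-\zeta|^2}{2M}\Bigr]\Bigr)\dd\zeta+\text{constant}.
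\]
Here $\tilde v$ is a slight modification of $v$, $\alpha$ is a large fixed constant, and $M$ is a large parameter. The replacement costs $O(M)$. Because of the viscosity, $w$ is a supersolution of \eqref{eq:second} even for nonconvex $\Hb$. Its excess $\cG\ge0$ dominates the variance of $D\tilde v$ under the probability measure defined by the integral.

Comparison only tests $w$ at points where it almost has a supporting paraboloid of opening $C/M$. At such points this measure is concentrated at scale $\sqrt M$, and
\[
 |D^{j+1}w|\le CM^{-j/2}\sqrt{\cG}\qquad(j=1,2,3).
\]
The excess then absorbs the equation error up to $O(M^{-2})$.

Under \DYP\ we can let $M$ vary with time and compensate by shifting the time variable. With $M$ of order $(1+\min\{t,T-t\})^{2/3}$, the error is integrable and the cost at both ends is bounded. This proves Theorem~\ref{thm:definite}.

Without \DYP\ we keep $M$ fixed and replace the maximum principle by an $L^N$ estimate, with $N$ proportional to $M$. The third derivative can then be integrated by parts, and the error drops to $O(M^{-3})$. Minimizing $M+TM^{-3}$ proves Theorem~\ref{thm:general}.

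Section~\ref{sec:prelim} contains the corrector calculation. Section~\ref{sec:proof} proves Theorems~\ref{thm:general} and~\ref{thm:definite}, and Section~\ref{sec:rate} proves Theorem~\ref{thm:rate}.

\subsection{History of the problem}
Qualitative periodic homogenization is due to Lions, Papanicolaou, and Varadhan \cite{LPV} and Evans \cite{Evans89,Evans92}. For first-order equations, Capuzzo-Dolcetta and Ishii \cite{CDI} proved the rate $\eps^{1/3}$, and Tran and Yu \cite{TY} proved the optimal rate $\eps$ in the convex case. For vanishing viscosity without oscillations, the general rate is $\sqrt\eps$ \cite{CL84}. Logarithmic rates under uniform convexity were obtained by Chaintron and Daudin \cite{CDq,CD} and by Cirant and Goffi \cite{CG}.

For the combined limit, Camilli, Cesaroni, and Marchi \cite{CCM} gave the rate $\eps^{1/3}$. Qian, Sprekeler, Tran, and Yu \cite{QSTY} improved it to $\sqrt\eps$ and showed that this is sharp for some Hamiltonians. They observed intermediate exponents numerically and asked how the dependence on $y$ affects the rate. Liu, Tran, and Yu \cite{LTY} proved the bound $\eps[\frac n2\log(1+t/\eps)+C]$ for $H=\frac12|p|^2+V(y)$ and $A=\frac12I$. They asked whether a logarithmic rate holds for other strictly convex Hamiltonians and other diffusions. Qin \cite{Qin} proved such a rate, with an unspecified constant, for $H_{pp}>0$ and $A=\frac12I$. Viscosities of smaller order are treated in \cite{LWZ}. For smooth uniformly elliptic problems, Theorem~\ref{thm:rate} answers the question of \cite{QSTY} and gives a necessary and sufficient condition in the question of \cite{LTY}.

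Formula \eqref{eq:Abar} is the classical effective diffusivity of the linear operator $\cL_p$; see \cite{BLP}. Kim and Lee \cite{KL} justified higher-order expansions for special data for which the effective solution is smooth. Second-order corrections of a first-order limit also occur in the modulation theory of wave trains \cite{DSSS} and as modified equations in numerical analysis \cite{GM}. We know of no earlier estimate for \eqref{eq:second} that holds for arbitrary Lipschitz data.

Several of our tools come from earlier work. The corrector calculation extends \cite[Lemma~3.3]{Qin} by one order. The Hopf--Lax barriers in Proposition~\ref{prop:log} and the convex extension in Section~\ref{subsec:reductions} also follow \cite{Qin}. Inf-convolutions go back to \cite{LL}, and the strict gain in Lemma~\ref{lem:tilde} is a form of the matrix inequality of \cite{IL}. The exponential average is the Hopf--Cole formula, used here as a regularization of a different equation. The $L^N$ estimate was suggested by the adjoint method of \cite{Evans10} and the entropy argument of \cite{CDq}.

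\subsection{What is sufficient and what remains}\label{subsec:scope}
Conditions (H2) and (H3) hold under the Bernstein condition of \cite{QSTY} with $A=I$, and under that of \cite{Qin} with $A=\frac12I$. The gradient estimates in those papers use neither convexity nor the size of $g$. For general $A$, Bernstein's argument applies when $(1+|p|^2+|p||H_y|)/H^2\to0$ uniformly as $|p|\to\infty$. Both conditions also hold when $H_p$ is bounded, by the Harnack inequality.

Differentiating \eqref{eq:cell} twice in $p$ and integrating against $\pi$ gives
\begin{equation}\label{eq:hessian}
 D^2\Hb(p)\xi\cdot\xi=\int_{\T^n}H_{pp}(y,p+D_y\chi)D\phi\cdot D\phi\;\pi\dd y,
 \qquad\phi(y)=\xi\cdot y+\xi_i\chi_i(y,p).
\end{equation}
Hence $H_{pp}>0$ implies \DYP. In the setting of \cite{LTY}, it also gives $\Ab=\frac12D^2\Hb$, so that $\kappa=n/2$.

Condition \DYP\ is weaker than $H_{pp}>0$. Take $H=|p|^4+V(y)$ with $V$ smooth and nonconstant, and suppose that \eqref{eq:hessian} vanishes. Then $D\phi=0$ on the open set $\{p+D_y\chi\ne0\}$, which is nonempty because $V$ is not constant. Since $\cL_p\phi$ is constant, it must be zero. Unique continuation \cite{Aron} makes $\phi$ constant, so $\xi=0$. Thus every such potential gives the rate $\eps|\log\eps|$. For constant $V$, the rate is no better than $\eps^{2/3}$ by Theorem~\ref{thm:rate}(d).

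We do not know whether the exponent $3/4$ in Theorem~\ref{thm:general} is optimal. It matches the lower bound in Theorem~\ref{thm:rate}(c), which is what part (a) requires. When \DYP\ fails, we identify the rate with $\Ev$ but do not compute $\Ev$ itself. Our proof needs more derivatives of $H$ than \cite{Qin} or \cite{LTY}, and it does not cover degenerate $A$.

\section{Preliminary results}\label{sec:prelim}
\subsection{The correctors}
The strong maximum principle shows that the solution of \eqref{eq:cell} is unique. Together with the Fredholm alternative, it also shows that $(\phi,d)\mapsto\cL_p\phi-d$ is an isomorphism between the natural H\"older spaces when $\phi$ is required to have mean zero. By the implicit function theorem, $\chi$ and $\Hb$ are smooth in all variables; compare the proof of \cite[Theorem~1.2]{Qin}. The density $\pi$ is smooth and positive. The equation $\cL_p\phi=\varphi$ is solvable exactly when $\int\varphi\,\pi\dd y=0$, and its mean-zero solution depends smoothly on $p$ if $\varphi$ does.

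For $\xi\ne0$, the field $\xi+\xi_iD_y\chi_i$ has mean $\xi$ and so does not vanish identically. Hence $\Ab>0$. Fix $0<\lambda\le1\le\Lambda$ such that $A(y)$ and $\Ab(p)$ lie between $\lambda I$ and $\Lambda I$ for $y\in\T^n$ and $|p|\le K$.

Let $a^{ij}(y,p)$ be the symmetrization in $i,j$ of
\[
 A_{ij}+2(AD_y\chi_i)_j+(\Hb_{p_j}-b_j)\chi_i.
\]
Differentiating \eqref{eq:cell} gives $\cL_p\chi_j=\Hb_{p_j}-b_j$. Moreover,
\[
 \cL_p(\chi_i\chi_j)=\chi_i\cL_p\chi_j+\chi_j\cL_p\chi_i-2AD_y\chi_i\cdot D_y\chi_j.
\]
Therefore
\[
 a^{ij}=A(e_i+D_y\chi_i)\cdot(e_j+D_y\chi_j)+\tfrac12\cL_p(\chi_i\chi_j),
\]
and $\int a^{ij}\pi\dd y=\Ab_{ij}$. We can thus define smooth second correctors $\psi^{ij}(y,p)$ by
\begin{equation}\label{eq:psi}
 \cL_p\psi^{ij}=a^{ij}-\Ab_{ij}(p),\qquad\int_{\T^n}\psi^{ij}\dd y=0.
\end{equation}

\subsection{The corrector calculation}
Write
\[
 \cP\varphi=\varphi_t+H(x,D\varphi)-A(x):D^2\varphi.
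\]
For a smooth function $w(z,t)$, with spatial derivatives $w_i,w_{ij},\dots$, define
\begin{equation}\label{eq:GSR}
\begin{gathered}
 \cG=w_t+\Hb(Dw)-\Ab(Dw):D^2w,\qquad \cS=|D^2w|+|D^3w|,\\
 \cR=\cS^2+|D^4w|+|D\cG|+|D^2\cG|.
\end{gathered}
\end{equation}
Its corrected version is
\begin{equation}\label{eq:W}
 W(y,z,t)=w(z,t)+\chi(y,Dw(z,t))+\psi^{ij}(y,Dw(z,t))\,w_{ij}(z,t).
\end{equation}

\begin{lemma}\label{lem:residual}
There are smooth functions $f^{ijk}$ on $\T^n\times\R^n$ with the following property. Suppose that $|Dw|\le K$ and $\cS\le C_1$. Fix $h\in\R^n$ and put $\hat w(x,t)=W(x,x-h,t)$. Then
\begin{gather}
 |W-w|\le C,\qquad|D_zW-Dw|+|D\hat w-Dw-D_y\chi(x,Dw)|\le C\cS,\label{eq:Wbounds}\\
 \bigl|\cP\hat w-\cG-f^{ijk}(x,Dw)w_{ijk}\bigr|\le C\cR.\label{eq:residual}
\end{gather}
Here $w,\cG,\cS,\cR$ are evaluated at $z=x-h$, and $C$ may also depend on $C_1$.
\end{lemma}
\begin{proof}
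The chain rule gives \eqref{eq:Wbounds}. Put $p=Dw$. Write $\approx$ for equality up to $O(\cR)$ and up to terms that are linear in $D^3w$ with coefficients given by fixed smooth functions of $(x,p)\in\T^n\times\R^n$. Differentiating the definition of $\cG$ gives
\[
 w_{it}\approx-\Hb_{p_j}(p)w_{ij},\qquad w_{ijt}\approx0.
\]
The chain rule and Taylor's formula now give
\begin{align*}
 \hat w_t&\approx w_t-\Hb_{p_j}\chi_iw_{ij},\\
 H(x,D\hat w)&\approx H(x,p+D_y\chi)+\bigl(b_j\chi_i+b\cdot D_y\psi^{ij}\bigr)w_{ij},\\
 A:D^2\hat w&\approx A:D_y^2\chi+\bigl(A_{ij}+2(AD_y\chi_i)_j+A:D_y^2\psi^{ij}\bigr)w_{ij}.
\end{align*}
By \eqref{eq:cell} and \eqref{eq:psi},
\[
 \cP\hat w\approx w_t+\Hb(p)+(\cL_p\psi^{ij}-a^{ij})w_{ij}=\cG.\qedhere
\]
\end{proof}

\subsection{Reductions}\label{subsec:reductions}
The change of variables $\varphi\mapsto\eps^{-1}\varphi(\eps\,\cdot,\eps\,\cdot)$ preserves \GYP\ and reduces \eqref{eq:osc} and \eqref{eq:second} to the case $\eps=1$. We denote the solutions for $\eps=1$ by $u$ and $v$.

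The substitution $(u,v)\mapsto(-u,-v)$ replaces $H$, $\Hb$, $\Ab$ by $-H(y,-p)$, $-\Hb(-p)$, $\Ab(-p)$. It preserves \HYP\ and \DYP. It therefore suffices to bound $u-v$ from above.

A viscosity solution can be compared with any smooth sub- or supersolution that has bounded first and second spatial derivatives and stays at bounded distance from it on time strips. This follows from the usual penalization by $\delta\sqrt{1+|x|^2}$. Approximating $g$ by smooth data then gives existence, uniqueness, and contraction in the supremum norm.

In particular, mollifying $g$ at unit scale changes each solution by at most $K$. We may thus assume in Section~\ref{sec:proof} that $g$ is smooth, $|Dg|\le K$, and $|D^jg|\le C_j$ for $j\ge2$. By (H3) and parabolic regularity, $u$ is smooth with bounded derivatives, and $|Du|\le C$.

For such data, \eqref{eq:second} is a uniformly parabolic quasilinear equation with a classical solution \cite[Chapter~VI]{LSU}. Comparison with translates gives $|Dv|\le K$ and $|v_t|\le C$. The local H\"older estimate for the gradient and the Schauder estimates then show that
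\begin{equation}\label{eq:vbounds}
 \text{every derivative of $v$ of order $j\ge1$ is bounded by $C_j$ on }\R^n\times[0,\infty).
\end{equation}

Finally, we recall the extension used in \cite[Section~2.1]{Qin}. A smooth function on $\R^n$ whose Hessian is positive definite on $\overline B_K$ agrees on $\overline B_K$ with a smooth function $F$ such that $cI\le D^2F\le CI$ on $\R^n$. To construct $F$, cut the function off outside a slightly larger ball and add a large multiple of a radial convex function that vanishes on $\overline B_K$. The Legendre transform $F^*$ satisfies Hessian bounds of the same form, and
\begin{equation}\label{eq:legendre}
 \partial_M\bigl[MF^*(h/M)\bigr]=-F\bigl(DF^*(h/M)\bigr)\qquad(M>0).
\end{equation}

\section{Proof of the second-order estimates}\label{sec:proof}
\subsection{Preparations for the comparison calculation}
We regularize $v$ in two steps. The first produces an excess that controls the Hessian.

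\begin{lemma}\label{lem:tilde}
There is a smooth function $\tilde v$ satisfying \eqref{eq:vbounds}, $|\tilde v-v|\le C$ and $|D\tilde v|\le K$, such that
\[
 r:=\tilde v_t+\Hb(D\tilde v)-\Ab(D\tilde v):D^2\tilde v
 \qquad\text{satisfies}\qquad c|D^2\tilde v|^2\le r\le C|D^2\tilde v|^2.
\]
\end{lemma}
\begin{proof}
Using \eqref{eq:vbounds}, fix $\eta>0$ with $-\frac12I\le\eta D^2v\le\frac12I$. Put
\[
 \tilde v(x,t)=\min_z\Bigl\{v(z,t)+\frac{|x-z|^2}{2\eta}\Bigr\}.
\]
The minimizer is determined by $x=z+\eta Dv(z,t)$. This relation is a diffeomorphism whose inverse has bounded derivatives. We have $\tilde v_t(x,t)=v_t(z,t)$ and $D\tilde v(x,t)=Dv(z,t)$, which gives the stated bounds for $\tilde v$.

Let $X=D^2v(z,t)$ and $Y=D^2\tilde v(x,t)$. Then $Y=X(I+\eta X)^{-1}$, so $X-Y=\eta Y^2(I+\eta X)$. This matrix lies between $\frac12\eta Y^2$ and $\frac32\eta Y^2$. The equation for $v$ gives $r=\Ab(D\tilde v):(X-Y)$, and the claim follows.
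\end{proof}

For the second step, let $\alpha\ge1$ be a constant to be chosen. For $\zeta\in\R^n$, $s\ge0$ and $|p|\le K$, abbreviate $P=D\tilde v(\zeta,s)$, $Y=D^2\tilde v(\zeta,s)$, $r=r(\zeta,s)$, and set
\begin{align*}
 \Gamma(\zeta,s,p)={}&r-\bigl[\Hb(P)-\Hb(p)-D\Hb(p)\cdot(P-p)\bigr]+\bigl(\Ab(P)-\Ab(p)\bigr):Y\\
 &+\alpha\Ab(p)(P-p)\cdot(P-p).
\end{align*}
Lemma~\ref{lem:tilde} gives
\[
 \Gamma\ge c|Y|^2-C|P-p||Y|+(\alpha\lambda-C)|P-p|^2,
\]
with $c,C$ independent of $\alpha$. We fix $\alpha$, depending only on $n,A,H,K$, so large that $\Gamma\ge c(|Y|^2+|P-p|^2)$. Direct differentiation gives $|\Gamma_p|\le C(|Y|+|P-p|)$. Hence
\begin{equation}\label{eq:Gamma}
 |P-p|^2+|\Gamma_p|^2\le C\Gamma,\qquad\Gamma+|\Gamma_{pp}|\le C.
\end{equation}

For $M\ge1$ define
\begin{equation}\label{eq:w}
 w(z,s,M)=-\frac1\alpha\log\left[\Bigl(\frac{\alpha}{2\pi M}\Bigr)^{n/2}
 \int_{\R^n}\exp\Bigl(-\alpha\tilde v(\zeta,s)-\frac{\alpha|z-\zeta|^2}{2M}\Bigr)\dd\zeta\right].
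\end{equation}
In this formula only, $\pi$ denotes the number. Let $\av{\cdot}_z$, or simply $\av{\cdot}$, be the average in $\zeta$ for the probability measure proportional to the integrand. We define $\cG,\cS,\cR$ and $W$ by \eqref{eq:GSR} and \eqref{eq:W}, with $s$ as the time variable and $M$ fixed.

\begin{lemma}\label{lem:global}
We have $|w-v|\le CM$ and $|Dw|\le K$. Each derivative of $w$ in $(z,s)$ of positive order is bounded independently of $M$. Moreover,
\begin{gather}
 \cG=\av{\Gamma(\cdot,s,Dw)}\ge0,\label{eq:excess}\\
 \partial_Mw=-\tfrac12|Dw|^2+\tfrac1{2\alpha}\Delta w.\label{eq:flow}
\end{gather}
\end{lemma}
\begin{proof}
The function $e^{-\alpha w}$ is the convolution of $e^{-\alpha\tilde v}$ with a Gaussian density of covariance $(M/\alpha)I$. The heat equation in $M$ gives \eqref{eq:flow}, and the Lipschitz bound for $\tilde v$ gives $|w-\tilde v|\le CM$. Every derivative of $e^{-\alpha\tilde v}$ is bounded by a multiple of $e^{-\alpha\tilde v}$. The same is then true of $e^{-\alpha w}$, which bounds the derivatives of $w$.

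Differentiating the factor $e^{-\alpha\tilde v}$ in the convolution gives
\[
 p:=Dw=\av P,\qquad w_s=\av{\tilde v_s},\qquad D^2w=\av Y-\alpha\av{(P-p)\otimes(P-p)}.
\]
Insert these identities into the definition of $\cG$. Since $\tilde v_s=r-\Hb(P)+\Ab(P):Y$ and $\av{P-p}=0$, we obtain \eqref{eq:excess}.
\end{proof}

Given a constant $C_0$, we call $(z,s,M)$ a \emph{contact point} if there is $q\in\R^n$ such that
\begin{equation}\label{eq:contact}
 w(z+k,s,M)\ge w(z,s,M)+q\cdot k-C_0\Bigl(1+\frac{|k|^2}M\Bigr)\qquad(k\in\R^n).
\end{equation}
In both applications $C_0$ will depend only on $n,A,H,K$. The next lemma is the key estimate.

\begin{lemma}\label{lem:contact}
At every contact point,
\begin{gather}
 |D^{j+1}w|\le CM^{-j/2}\cG^{1/2}\qquad(j=1,2,3),\label{eq:derivatives}\\
 \cR\le C\bigl(M^{-1/4}\cG+M^{-3/2}\cG^{1/2}+M^{-3}\bigr),\label{eq:remainder}
\end{gather}
where $C$ depends only on $n,A,H,K,C_0$.
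\end{lemma}
\begin{proof}
We suppress $s$ and $M$. Put $\theta=(z-\zeta-Mq)/\sqrt M$. Expanding $|z+k-\zeta|^2$ in \eqref{eq:w} gives
\[
 \bigl\langle e^{-\alpha k\cdot\theta/\sqrt M}\bigr\rangle_z
 =\exp\Bigl(-\alpha\bigl[w(z+k)-w(z)-q\cdot k\bigr]+\frac{\alpha|k|^2}{2M}\Bigr).
\]
Take $k=\pm\sqrt Me_i$ and use \eqref{eq:contact}. This shows that $\av{e^{\alpha|\theta_i|}}\le C$ for each $i$. In particular, every moment of $\theta$ is bounded independently of $M$.

The same expansion shows that, for a bounded function $\varphi(\zeta)$,
\[
 \av\varphi_{z+k}=\frac{\av{\varphi\,e^{-\alpha k\cdot\theta/\sqrt M}}_z}{\av{e^{-\alpha k\cdot\theta/\sqrt M}}_z}.
\]
Differentiating at $k=0$, we get
\begin{equation}\label{eq:averages}
 |D_z^j\av\varphi|\le CM^{-j/2}\av{|\varphi|(1+|\theta|)^j}\qquad(0\le j\le3).
\end{equation}
Now freeze $p=Dw(z)$. By \eqref{eq:Gamma}, \eqref{eq:excess}, \eqref{eq:averages} and the Cauchy--Schwarz inequality,
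\begin{equation}\label{eq:CS}
 |D_z^j\av{P-p}|+|D_z^j\av{\Gamma_p(\cdot,p)}|\le CM^{-j/2}\cG^{1/2}\qquad(0\le j\le3).
\end{equation}
Since $Dw=\av P$ at every point, this proves \eqref{eq:derivatives}.

It remains to estimate the first two derivatives of $\cG(z)=\av{\Gamma(\cdot,Dw(z))}_z$. The terms in which a derivative falls on $Dw$ have the forms
\[
 \av{\Gamma_p}D^2w,\qquad D_z\av{\Gamma_p}D^2w,\qquad\av{\Gamma_{pp}}(D^2w)^2,\qquad\av{\Gamma_p}D^3w.
\]
By \eqref{eq:Gamma}, \eqref{eq:derivatives} and \eqref{eq:CS}, each is at most $CM^{-1/2}\cG$.

The remaining terms are $D_z^j\av{\Gamma(\cdot,p)}$ for $j=1,2$, with $p$ frozen. Apply \eqref{eq:averages} and split the average at $|\theta|=M^{1/4}$. The inner part is at most $CM^{-j/4}\cG$. The outer part is at most $CM^{-3}$, because $\Gamma$ and the moments of $\theta$ are bounded. Thus
\[
 |D\cG|+|D^2\cG|\le CM^{-1/4}\cG+CM^{-3}.
\]
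Together with \eqref{eq:derivatives}, this gives \eqref{eq:remainder}.
\end{proof}

\subsection{The definite case}
\begin{proposition}\label{prop:definite}
Under \DYP, we have $u\le v+C$ on $\R^n\times[0,\infty)$.
\end{proposition}
\begin{proof}
\textbf{Construction.}
Fix $T>0$. Choose $\beta\in\R$ such that $\beta D^2\Hb\ge2I$ on $\overline B_K$; its sign is that of $D^2\Hb$. Let $F$ be a uniformly convex extension, as in Section~\ref{subsec:reductions}, with
\[
 F(p)=\beta\Hb(p)-\tfrac12|p|^2\qquad(|p|\le K).
\]
For a large constant $M_0\ge1$ and $0\le t\le T$, put
\[
 M(t)=\Bigl(M_0^{3/2}+\frac{t(T-t)}T\Bigr)^{2/3},\qquad s(t)=t-\beta\bigl(M(t)-M_0\bigr).
\]
Then
\[
 M(0)=M(T)=M_0\le M(t),\qquad|M'|\le M^{-1/2},\qquad\int_0^TM^{-2}\dd t\le12.
\]
We take $M_0\ge4\beta^2$, so that $s$ increases from $0$ to $T$. For a constant $C_*$ to be chosen, define
\[
 \Xi(x,z,t)=u(x,t)-W\bigl(x,z,s(t),M(t)\bigr)-M(t)F^*\Bigl(\frac{x-z}{M(t)}\Bigr)-C_*\int_0^tM^{-2}.
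\]
This function is bounded above, and it tends to $-\infty$ uniformly as $|x-z|\to\infty$. For $\delta>0$, the function $\Xi-\delta\sqrt{1+|x|^2}$ therefore attains its maximum on $\R^{2n}\times[0,T]$. We show that for small $\delta$ the maximum can occur only at $t=0$.

\smallskip
\noindent\textbf{Checking the contact condition.}
Suppose that the maximum occurs at $(x,z,t)$ with $t>0$. Put $h=x-z$ and $q=DF^*(h/M)$. Since $D^2F^*\le CI$,
\[
 MF^*\Bigl(\frac{h-k}M\Bigr)\le MF^*\Bigl(\frac hM\Bigr)-q\cdot k+\frac{C|k|^2}M.
\]
Maximality in $z$ and the bound $|W-w|\le C$ now give \eqref{eq:contact}, with $C_0$ independent of $M_0$, $C_*$, $T$ and $\delta$. The first-order condition in $z$ reads $q=D_zW$. By \eqref{eq:Wbounds},
\begin{equation}\label{eq:q}
 |q-Dw|\le C\cS.
\end{equation}

\smallskip
\noindent\textbf{Checking the supersolution property.}
Keep $h$ fixed and consider the function of $(x,t)$ given by
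\[
 \varphi=W\bigl(x,x-h,s(t),M(t)\bigr)+M(t)F^*\Bigl(\frac h{M(t)}\Bigr)+C_*\int_0^tM^{-2}+\delta\sqrt{1+|x|^2}.
\]
The difference $u-\varphi$ has a maximum at our point, so $\cP\varphi\le0$ there. Let $\mathcal D=\partial_M-\beta\partial_s$. By \eqref{eq:legendre},
\[
 \varphi_t=W_s+M'\bigl[\mathcal DW-F(q)\bigr]+C_*M^{-2}.
\]
From \eqref{eq:flow} and the definition of $\cG$,
\[
 \mathcal Dw=F(Dw)+\tfrac1{2\alpha}\Delta w-\beta\Ab(Dw):D^2w-\beta\cG.
\]
Differentiating this identity in $z$ gives $|D\mathcal Dw|+|D^2\mathcal Dw|\le C(\cS+\cR)$. These derivatives control the action of $\mathcal D$ on the corrector terms of $W$. Together with \eqref{eq:q}, we obtain
\[
 |\mathcal DW-F(q)|\le C(\cS+\cG+\cR).
\]
Lemmas~\ref{lem:residual} and~\ref{lem:contact} therefore give
\begin{align*}
 \cP\varphi&\ge\cG-C|D^3w|-C\cR-CM^{-1/2}(\cS+\cG+\cR)+C_*M^{-2}-C\delta\\
 &\ge(1-CM^{-1/4})\cG-CM^{-1}\cG^{1/2}-CM^{-3}+C_*M^{-2}-C\delta.
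\end{align*}
The constant $C$ does not depend on $M_0$ or $C_*$. Fix $M_0$ so that $CM_0^{-1/4}\le\frac12$. Young's inequality then gives
\[
 \cP\varphi\ge(C_*-C)M^{-2}-C\delta.
\]
Fix $C_*=C+1$. Since $M$ is bounded on $[0,T]$, we get $\cP\varphi>0$ for small $\delta$. This is a contradiction.

\smallskip
\noindent\textbf{Comparison.}
Letting $\delta\to0$ gives $\Xi(x,x,T)\le\sup\Xi(\cdot,\cdot,0)$. At both ends of the time interval, $M=M_0$ and $s=t$. Hence $|W-v|\le C$ there, and
\begin{gather*}
 \Xi(x,z,0)\le C+K|x-z|-M_0F^*\Bigl(\frac{x-z}{M_0}\Bigr)\le C,\\
 \Xi(x,x,T)\ge u(x,T)-v(x,T)-C.
\end{gather*}
None of these constants depends on $T$.
\end{proof}

\subsection{The general case}
\begin{proposition}\label{prop:general}
For all $x_0\in\R^n$ and $T>0$, we have $u(x_0,T)\le v(x_0,T)+C(1+T^{1/4})$.
\end{proposition}
\begin{proof}
\textbf{Construction.}
Put $M=M_0+T^{1/4}$ and $N=\nu M$. We will first choose $\nu\in(0,1)$ small and then $M_0$ large, both depending only on $n,A,H,K$. In this proof $M$ is fixed, $s=t$, and $w,\cG,\cS,\cR$ are evaluated at $(x-h,t)$. Define
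\begin{gather*}
 \Xi(x,h,t)=u(x,t)-W(x,x-h,t)-\frac{|h|^2}{2M},\qquad\Phi=e^{N\Xi},\\
 \varrho(x)=\exp\Bigl(-\sqrt{1+M^{-6}|x-x_0|^2}\Bigr),\qquad\omega(x,h,t)=\varrho(x)\,\pi(x,Dw),
\end{gather*}
and
\[
 \cE(t)=\iint_{\R^{2n}}\omega\,\Phi\dd x\dd h.
\]
We have $c\varrho\le\omega\le C\varrho$ and $|D\varrho|+|D^2\varrho|\le CM^{-3}\varrho$. On $[0,T]$, the function $\Phi$ is bounded in $x$ and has Gaussian decay in $h$, and the derivatives of $\Xi$ in $(x,t)$ are bounded. This justifies the differentiations and integrations by parts below. All spatial derivatives are taken in $x$, with $h$ fixed.

\smallskip
\noindent\textbf{The energy inequality.}
Let $\cL=-A(x):D^2+b(x,Dw)\cdot D$, and let $\hat w$ be as in Lemma~\ref{lem:residual}. The gradients $Du$ and $D\hat w$ are bounded. By Taylor's formula and \eqref{eq:Wbounds},
\[
 H(x,Du)-H(x,D\hat w)\ge b(x,Dw)\cdot D\Xi-C|D\Xi|^2-C\cS^2.
\]
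Subtracting \eqref{eq:residual} from $\cP u=0$ gives
\[
 \Xi_t+\cL\Xi\le-\cG-f^{ijk}w_{ijk}+C\cR+C|D\Xi|^2.
\]
Once $N$ exceeds a fixed constant, it follows that
\begin{equation}\label{eq:Phi}
 \Phi_t+\cL\Phi\le N\Phi\Bigl(-\cG-f^{ijk}w_{ijk}+C\cR-\frac{\lambda N}2|D\Xi|^2\Bigr).
\end{equation}

Let $\cL^*$ be the formal adjoint of $\cL$. Then
\[
 \cE'=\iint\omega(\Phi_t+\cL\Phi)+\iint(\omega_t-\cL^*\omega)\Phi.
\]
Since $\cL_p^*\pi(\cdot,p)=0$ for each fixed $p$, the only terms left in $\cL^*\omega$ contain a derivative of $Dw$ or of $\varrho$. Also $|Dw_t|\le C(\cS+|D\cG|)$ by the definition of $\cG$. Hence
\begin{equation}\label{eq:weight}
 |\omega_t-\cL^*\omega|\le C\omega\,(\cS+\cR+M^{-3}).
\end{equation}

We next integrate the third-order term by parts. Solving a periodic Poisson equation, we write
\[
 \pi f^{ijk}(y,p)=\bar f^{ijk}(p)+\partial_{y_l}\Theta^{ijk}_l(y,p)
\]
with $\bar f$ and $\Theta$ smooth. Put
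\[
 J_l=\bar f^{ijl}(Dw)\,w_{ij}+\Theta_l^{ijk}(x,Dw)\,w_{ijk}.
\]
Then $|J|\le C\cS$ and $|\pi f^{ijk}w_{ijk}-\Div J|\le C\cR$. Integration by parts and Young's inequality give
\begin{equation}\label{eq:third}
 -\iint\omega\,\Phi f^{ijk}w_{ijk}
 \le\iint\omega\,\Phi\Bigl(\frac{\lambda N}2|D\Xi|^2+CN\cS^2+C\cR+CM^{-3}\Bigr).
\end{equation}
Combining \eqref{eq:Phi}, \eqref{eq:weight} and \eqref{eq:third}, we obtain
\begin{equation}\label{eq:energy}
 \frac{\cE'}N\le\iint\omega\,\Phi\,\mathcal I,\qquad
 \mathcal I=-\cG+C\Bigl(\cR+N\cS^2+\frac{\cS}N+M^{-3}\Bigr).
\end{equation}
The constant here is independent of $\nu$ and $M_0$. By Lemma~\ref{lem:global}, $\mathcal I\le CM$ everywhere.

\smallskip
\noindent\textbf{Checking the contact condition.}
Fix $(x,t)$. Let $m=\max_h\Xi(x,h,t)$ and $\Omega=\{h:\Xi(x,h,t)\ge m-1\}$. If $h\in\Omega$, then $\Xi(x,h-k,t)\le\Xi(x,h,t)+1$ for every $k$. With $z=x-h$, this gives
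\[
 w(z+k,t)\ge w(z,t)+\frac{h\cdot k}M-\frac{|k|^2}{2M}-C.
\]
So $(z,t,M)$ is a contact point, with $C_0$ independent of $\nu$ and $M_0$. By Lemma~\ref{lem:contact},
\[
 \mathcal I\le-\bigl(1-C\nu-CM^{-1/4}\bigr)\cG+C\nu^{-1}M^{-3/2}\cG^{1/2}+CM^{-3}\qquad(h\in\Omega).
\]
Fix $\nu$ so that $C\nu\le\frac14$. Then fix $M_0$ so that $CM_0^{-1/4}\le\frac14$ and $N\ge1$ is large enough for \eqref{eq:Phi}. Young's inequality gives
\begin{equation}\label{eq:good}
 \mathcal I\le CM^{-3}\qquad(h\in\Omega).
\end{equation}

The complement of $\Omega$ carries very little mass. Indeed, $\Xi+|h|^2/2M$ is $C$-Lipschitz in $h$, so a maximizer $h_*$ satisfies $|h_*|\le CM$. Hence $\Xi\ge m-C/N$ for $|h-h_*|\le1/N$, and
\[
 \int_{\R^n}\Phi\dd h\ge cN^{-n}e^{Nm}.
\]
On the other hand, $\Xi-m\le\min\{0,\,C|h|-|h|^2/2M\}$. Therefore
\[
 \int_{\R^n\setminus\Omega}\Phi\dd h\le e^{Nm-(N-1)}\int_{\R^n}e^{\Xi-m}\dd h\le CM^ne^{Nm-N}.
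\]
Since $\omega$ is comparable to $\varrho(x)$, the complement of $\Omega$ contributes at most $CM^{2n+1}e^{-\nu M}\cE\le CM^{-3}\cE$ to the integral in \eqref{eq:energy}. With \eqref{eq:good}, we conclude that
\begin{equation}\label{eq:gronwall}
 \cE(T)\le\cE(0)\exp(CNTM^{-3}).
\end{equation}

\smallskip
\noindent\textbf{Comparison.}
At the initial time,
\[
 \Xi(x,h,0)\le CM+K|h|-\frac{|h|^2}{2M}\le CM-\frac{|h|^2}{4M}.
\]
Hence $\cE(0)\le CM^{3n}e^{CNM}$. At the final time, the bounds $|Du|\le C$ and $|W-v|\le CM$ give
\[
 \Xi(x,h,T)\ge u(x_0,T)-v(x_0,T)-CM\qquad(|x-x_0|\le1,\ |h|\le1).
\]
Taking logarithms in \eqref{eq:gronwall} and dividing by $N$, we find
\[
 u(x_0,T)-v(x_0,T)\le CM+CTM^{-3}\le C(1+T^{1/4}).\qedhere
\]
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:definite}]
By the symmetry in Section~\ref{subsec:reductions}, Propositions~\ref{prop:definite} and~\ref{prop:general} also bound $v-u$. Removing the mollification of $g$ adds at most $2K$. Thus $|u-v|\le C(1+t^{1/4})$ in general, and $|u-v|\le C$ under \DYP. Rescaling gives the two theorems.
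\end{proof}

\section{Proof of the rate theorem}\label{sec:rate}
We continue to write $u,v$ for the solutions with $\eps=1$. By scaling, $\Eh(\eps)$ is $\eps$ times the supremum of $|u-\ub|$ over all data satisfying \GYP, all $x$, and all $t\le1/\eps$. The same holds for $\Ev$ with $v$ in place of $u$.

\subsection{The logarithmic rate}
\begin{proposition}\label{prop:log}
Under \DYP, we have $|v-\ub|\le\kappa\log(1+t)+C$. For each $\kappa'<\kappa$, there are a datum satisfying \GYP\ and a constant $C'$ such that
\[
 \sup_x|v(x,t)-\ub(x,t)|\ge\kappa'\log(1+t)-C'\qquad(t\ge0).
\]
\end{proposition}
\begin{proof}
By symmetry we may assume $D^2\Hb>0$ on $\overline B_K$. Let $F$ be a uniformly convex extension of $\Hb$ from $\overline B_K$, and put $L=F^*$. Since $\ub$ is $K$-Lipschitz in $x$, it is given by the Hopf--Lax formula
\begin{equation}\label{eq:HL}
 \ub(x,t)=\inf_a\Bigl\{g(a)+tL\Bigl(\frac{x-a}t\Bigr)\Bigr\}.
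\end{equation}

\smallskip
\noindent\textbf{Upper estimate.}
We may assume that $g$ is smooth. For $a,x_0\in\R^n$ and $t_0>0$, consider on $\R^n\times[0,t_0]$ the functions
\begin{align*}
 \varphi_+(x,t)&=g(a)+C+(t+1)L\Bigl(\frac{x-a}{t+1}\Bigr)+\kappa\log(1+t),\\
 \varphi_-(x,t)&=\ub(x_0,t_0+1)-(t_0+1-t)L\Bigl(\frac{x_0-x}{t_0+1-t}\Bigr)-\kappa\log\frac{t_0+1}{t_0+1-t}.
\end{align*}
At $t=0$ we have $\varphi_-\le g\le\varphi_+$, by \eqref{eq:HL} and the superlinearity of $L$. At points where $p=D\varphi_+\in\overline B_K$,
\[
 \partial_t\varphi_++\Hb(p)-\Ab(p):D^2\varphi_+=\frac{\kappa-\Ab(p):D^2\Hb(p)^{-1}}{t+1}\ge0.
\]
Similarly, $\varphi_-$ is a subsolution where $|D\varphi_-|\le K$. Only such points can be touching points, because $|Dv|\le K$. The extrema of $v-\varphi_\pm$ needed for comparison are attained, because $L$ is superlinear. Hence $\varphi_-\le v\le\varphi_+$.

Evaluate these inequalities at $(x_0,t_0)$ and minimize over $a$. Since $|\ub_t|\le C$, we get $|v-\ub|\le\kappa\log(1+t_0)+C$.

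\smallskip
\noindent\textbf{Sharpness.}
We may assume $\kappa'>0$. Choose $p_0\in B_K$ and $\eta>0$ such that $\Sigma=(1+\eta)D^2\Hb(p_0)$ satisfies $\Ab(p_0):\Sigma^{-1}>\kappa'$. Put $q_0=D\Hb(p_0)$. Choose $0<\delta\le K-|p_0|$ so that
\[
 \Hb(p_0+\xi)\le\Hb(p_0)+q_0\cdot\xi+\tfrac12\Sigma\xi\cdot\xi\qquad(|\xi|\le\delta).
\]
Define
\[
 \Psi(y)=d^2\bigl(\sigma(y)-1\bigr),\qquad\sigma(y)=\bigl(1+d^{-2}\Sigma^{-1}y\cdot y\bigr)^{1/2},
\]
with $d>0$ so small that $|D\Psi|\le\delta$. The function $\Psi$ is convex, $D^2\Psi(0)=\Sigma^{-1}$, and
\[
 \Psi-y\cdot D\Psi+\tfrac12\Sigma D\Psi\cdot D\Psi=-\tfrac12d^2(1-1/\sigma)^2.
\]
For $\tau\ge1$, put $y=(x-tq_0)/(t+\tau)$ and
\[
 \varphi(x,t)=p_0\cdot x-t\Hb(p_0)+(t+\tau)\Psi(y)+\kappa'\log(1+t/\tau).
\]
Then
\[
 \varphi_t+\Hb(D\varphi)-\Ab(D\varphi):D^2\varphi
 \le-\frac{d^2}2\Bigl(1-\frac1\sigma\Bigr)^2+\frac{\kappa'-\Ab(p_0+D\Psi):D^2\Psi}{t+\tau}.
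\]
The last numerator is negative for $y$ near zero. Away from that neighborhood it is at most $\kappa'$, while the first term is bounded above by a negative constant. So $\varphi$ is a subsolution if $\tau$ is large.

Take $g(x)=p_0\cdot x+\delta|x|\ge\varphi(x,0)$. Choosing $a=0$ in \eqref{eq:HL} gives $\ub(tq_0,t)\le t(p_0\cdot q_0-\Hb(p_0))$. Hence $(v-\ub)(tq_0,t)\ge\kappa'\log(1+t/\tau)$.
\end{proof}

\subsection{Lower bounds without definiteness}
\begin{proposition}\label{prop:lower}
Suppose that \DYP\ fails. Let $k=4$ if $\Hb$ is convex, and $k=3$ otherwise. Then, for small $\eps$,
\[
 \min\{\Eh(\eps),\Ev(\eps)\}\ge c\,\eps^{k/(2k-2)}.
\]
\end{proposition}
\begin{proof}
By connectedness, there are $p_0\in\overline B_K$ and a unit vector $\xi$ with $D^2\Hb(p_0)\xi\cdot\xi=0$. Thus
\[
 |D^2\Hb(p)\xi\cdot\xi|\le C|p-p_0|^{k-2}\qquad(|p|\le K).
\]
In the convex case this holds because $p_0$ is a minimum point of the smooth function $D^2\Hb\,\xi\cdot\xi$.

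For $0<\delta\le K$, choose $p_1$ with $|p_1|\le K-\delta$ and $|p_1-p_0|\le\delta$. Put $q_1=D\Hb(p_1)$ and
\[
 \ell(\tau)=\Hb(p_1+\tau\xi)-\Hb(p_1)-\tau q_1\cdot\xi.
\]
Then $|\ell|+\delta|\ell'|\le C\delta^k$ on $[-\delta,\delta]$. Take $g(x)=p_1\cdot x+\delta|\xi\cdot x|$ and write $\sigma=\xi\cdot(x-tq_1)$. Comparison with smooth approximations of the right-hand side gives
\begin{equation}\label{eq:inviscid}
 \ub(x,t)\le p_1\cdot x-t\Hb(p_1)+\delta|\sigma|+C\delta^kt.
\end{equation}

Let $\phi$ solve $\phi_t=\lambda\phi_{\sigma\sigma}$ with $\phi(\sigma,0)=|\sigma|$. It satisfies
\[
 |\phi_\sigma|\le1,\qquad\phi_{\sigma\sigma}\ge0,\qquad|\partial_\sigma^j\phi|\le C_jt^{-(j-1)/2}\quad(j\ge1),\qquad\phi(0,t)=c\sqrt t.
\]
Apply the notation \eqref{eq:GSR} to the function
\[
 w(x,t)=p_1\cdot x-t\Hb(p_1)+\delta\phi(\sigma,t+1).
\]
We find
\[
 \cG=\delta\bigl(\lambda-\Ab(Dw)\xi\cdot\xi\bigr)\phi_{\sigma\sigma}+\ell(\delta\phi_\sigma)\le C\delta^k,
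 \qquad|D^3w|+\cR\le C\delta^k+\frac C{1+t}.
\]
Hence $w-C-C\delta^kt$ is a subsolution for $v$. By Lemma~\ref{lem:residual} with $h=0$, the function $\hat w-C-C\delta^kt-C\log(1+t)$ is a subsolution for $u$. Both lie below $g$ at $t=0$.

Evaluate them at $(Tq_1,T)$ and use \eqref{eq:inviscid}. At that point, both $u-\ub$ and $v-\ub$ are at least
\[
 c\delta\sqrt T-C\delta^kT-C\log(2+T).
\]
Take $T=1/\eps$, and let $\delta$ be a small multiple of $T^{-1/(2k-2)}$. The last expression is then at least $cT^{1/2-1/(2k-2)}$ for small $\eps$. Multiplying by $\eps$ proves the claim.
\end{proof}

\subsection{Conclusion}
For convex $\Hb$, we first remove the dependence of the rate on $\Ab$. We use the following case of \cite[Section~3]{GGIS}: for $\mu>0$, the equation $\varphi_t+\Hb(D\varphi)=\mu\Delta\varphi$ preserves both convexity and concavity of Lipschitz initial data.

\begin{lemma}\label{lem:laplace}
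If $\Hb$ is convex, then $\lambda E_\Delta(\eps)\le\Ev(\eps)\le\Lambda E_\Delta(\eps)$.
\end{lemma}
\begin{proof}
For data satisfying \GYP, formula \eqref{eq:HL} holds with the convex $K$-Lipschitz function $L(q)=\max_{|p|\le K}\{p\cdot q-\Hb(p)\}$. Fix $(x_0,t_0)$.

If $a$ is almost minimizing in \eqref{eq:HL}, replace $g$ by its convex majorant $g(a)+K|\cdot-a|$. This does not decrease the viscous solution, and it changes $\ub(x_0,t_0)$ by an arbitrarily small amount. Likewise, the concave minorant $\ub(x_0,t_0)-t_0L((x_0-\cdot)/t_0)$ of $g$ does not increase the viscous solution and leaves $\ub(x_0,t_0)$ unchanged. So, for each of the diffusions considered, the largest positive error is approached by convex data, and the largest negative error by concave data.

For convex data, the solutions with diffusions $\lambda\eps\Delta$ and $\Lambda\eps\Delta$ are convex. They are therefore a subsolution and a supersolution of \eqref{eq:second}, respectively. For concave data the roles are reversed. Comparison, after mollifying the data, gives
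\[
 E_\Delta(\lambda\eps)\le\Ev(\eps)\le E_\Delta(\Lambda\eps).
\]
By scaling, $E_\Delta(\eps)/\eps$ is the largest error for unit viscosity up to time $1/\eps$. It is thus nonincreasing in $\eps$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Suppose first that \DYP\ holds. Theorem~\ref{thm:definite} and Proposition~\ref{prop:log} give the pointwise bound in (b). They also show that $\Eh(\eps)$ and $\Ev(\eps)$ are both asymptotic to $\kappa\eps|\log\eps|$, where $\kappa>0$. This proves (b), and it proves (a) and the first assertion of (d) in this case.

Suppose next that \DYP\ fails. Proposition~\ref{prop:lower} gives (c) and the last assertion of (d). Together with Theorem~\ref{thm:general}, it gives
\[
 |\Eh(\eps)-\Ev(\eps)|\le C\eps^{3/4}\le C\min\{\Eh(\eps),\Ev(\eps)\},
\]
which proves (a). If $\Hb$ is convex, both errors are at least $c\eps^{2/3}$, so their ratio tends to one.

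In either case, the comparison with $E_\Delta$ in (d) follows from (a) and Lemma~\ref{lem:laplace}.
\end{proof}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{1.5pt}

\bibitem{Aron}
N.~Aronszajn,
\emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order},
J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BLP}
A.~Bensoussan, J.-L.~Lions, and G.~Papanicolaou,
\emph{Asymptotic Analysis for Periodic Structures},
North-Holland, Amsterdam, 1978.

\bibitem{CCM}
F.~Camilli, A.~Cesaroni, and C.~Marchi,
\emph{Homogenization and vanishing viscosity in fully nonlinear elliptic equations: rate of convergence estimates},
Adv. Nonlinear Stud. \textbf{11} (2011), 405--428.

\bibitem{CDI}
I.~Capuzzo-Dolcetta and H.~Ishii,
\emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations},
Indiana Univ. Math. J. \textbf{50} (2001), 1113--1129.

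\bibitem{CDq}
L.-P.~Chaintron and S.~Daudin,
\emph{Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton--Jacobi equations},
preprint, 2025, arXiv:2502.09103.

\bibitem{CD}
L.-P.~Chaintron and S.~Daudin,
\emph{Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations},
preprint, 2025, arXiv:2506.13255.

\bibitem{CG}
M.~Cirant and A.~Goffi,
\emph{Convergence rates for the vanishing viscosity approximation of Hamilton--Jacobi equations: the convex case},
Indiana Univ. Math. J., to appear, arXiv:2502.15495.

\bibitem{CL84}
M.~G.~Crandall and P.-L.~Lions,
\emph{Two approximations of solutions of Hamilton--Jacobi equations},
Math. Comp. \textbf{43} (1984), 1--19.

\bibitem{DSSS}
A.~Doelman, B.~Sandstede, A.~Scheel, and G.~Schneider,
\emph{The dynamics of modulated wave trains},
Mem. Amer. Math. Soc. \textbf{199} (2009), no.~934.

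\bibitem{Evans89}
L.~C.~Evans,
\emph{The perturbed test function method for viscosity solutions of nonlinear PDE},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{Evans92}
L.~C.~Evans,
\emph{Periodic homogenisation of certain fully nonlinear partial differential equations},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{120} (1992), 245--265.

\bibitem{Evans10}
L.~C.~Evans,
\emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE},
Arch. Ration. Mech. Anal. \textbf{197} (2010), 1053--1088.

\bibitem{GGIS}
Y.~Giga, S.~Goto, H.~Ishii, and M.-H.~Sato,
\emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains},
Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

\bibitem{GM}
J.~Goodman and A.~Majda,
\emph{The validity of the modified equation for nonlinear shock waves},
J. Comput. Phys. \textbf{58} (1985), 336--348.

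\bibitem{IL}
H.~Ishii and P.-L.~Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{KL}
S.~Kim and K.-A.~Lee,
\emph{Higher order convergence rates in theory of homogenization III: Viscous Hamilton--Jacobi equations},
J. Differential Equations \textbf{265} (2018), 5384--5418.

\bibitem{LSU}
O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
Transl. Math. Monogr. \textbf{23}, American Mathematical Society, Providence, RI, 1968.

\bibitem{LL}
J.-M.~Lasry and P.-L.~Lions,
\emph{A remark on regularization in Hilbert spaces},
Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{LPV}
P.-L.~Lions, G.~Papanicolaou, and S.~R.~S.~Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations},
unpublished manuscript, 1987.

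\bibitem{LWZ}
G.~Liu, Z.~Wang, and J.~Zhang,
\emph{Convergence rate of periodic homogenization for Hamilton--Jacobi equations with supercritical viscosity},
preprint, 2026, arXiv:2611.20638.

\bibitem{LTY}
Z.~Liu, H.~V.~Tran, and Y.~Yu,
\emph{Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton--Jacobi equations},
preprint, 2026, arXiv:2604.19948.

\bibitem{QSTY}
J.~Qian, T.~Sprekeler, H.~V.~Tran, and Y.~Yu,
\emph{Optimal rate of convergence in periodic homogenization of viscous Hamilton--Jacobi equations},
Multiscale Model. Simul. \textbf{22} (2024), 1558--1584.

\bibitem{Qin}
K.~Qin,
\emph{Convergence rates in the periodic homogenization of vanishing--viscous Hamilton--Jacobi equations},
arXiv preprint, September 2026.

\bibitem{TY}
H.~V.~Tran and Y.~Yu,
\emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations},
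Indiana Univ. Math. J. \textbf{74} (2025), 555--573.

\end{thebibliography}
\end{document}
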